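\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand\E{\mathbb E}
\newcommand\Pb{\mathbb P}
\newcommand\tr{\operatorname{tr}}
\newcommand\im{\operatorname{Im}}
\newcommand\rk{\operatorname{rank}}
\newcommand\eps{\varepsilon}
\newcommand\bA{\mathbf A}
\newcommand\bX{\mathbf X}
\newcommand\bY{\mathbf Y}
\newcommand\bZ{\mathbf Z}

\title{Heavy Wigner and arbitrary random matrices:\\ necessary and sufficient conditions for convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12cm}
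\begin{center}{\sc abstract:}\end{center}
Male proved that independent heavy Wigner matrices $\bX_N$ and an independent family $\bY_N$ have a limiting joint $^*$-distribution under three assumptions on $\bY_N$: convergence of its traffic distribution on cyclic graphs, concentration, and a growth bound. We replace them by one condition, the convergence of the joint moments of the traces of cyclic graphs in $\bY_N$. We prove that this condition is necessary for the joint moments of the traces of polynomials in $(\bX_N,\bY_N)$ to converge, as soon as one matrix of $\bX_N$ has a non trivial parameter. For deterministic $\bY_N$, the pair therefore converges in $^*$-distribution if and only if $\bY_N$ converges in traffic distribution on cyclic graphs, and each limit determines the other. The equivalence extends to matrices without moments, such as L\'evy matrices, with no bound on $\bY_N$. We also characterize the asymptotic freeness of $\bY_N$ from a permutation invariant family.
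\end{minipage}
\end{center}
{\bf keywords: $^*$-distribution, traffics, heavy Wigner matrices, L\'evy matrices, asymptotic freeness, local weak convergence.}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

We write $\tr=\frac1N\mathrm{Tr}$. Except in Sections \ref{sec:StateLK} and \ref{sec:LK}, the entries of all random matrices have finite moments of every order. A family $\bA_N$ of $N$ by $N$ random matrices {\bf converges in $^*$-distribution} if $\Phi(P)=\lim_N\E\tr P(\bA_N)$ exists for every non commutative $^*$-polynomial $P$. Two families are {\bf asymptotically $^*$-free} if they converge jointly and $\Phi$ vanishes on the alternating products of centered polynomials in each of them. Under mild conditions, Wigner matrices are asymptotically $^*$-free from an independent family $\bY_N$ \cite{AGZ}, so the joint limit involves $\bY_N$ only through its $^*$-distribution. This fails for the following matrices.

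\begin{Def}[Heavy Wigner matrices]
A Hermitian random matrix $X_N$ is a heavy Wigner matrix with parameter $(a_k)_{k\geq1}$ if:
\begin{enumerate}
\item its entries on and below the diagonal are independent and centered;
\item its diagonal entries have a common law, and its entries below the diagonal have a common law invariant under complex conjugation;
\item $N\E|X_N(2,1)|^{2k}\to a_k$ and $N\E|X_N(1,1)|^{2k}=O(1)$ for every $k\geq1$.
\end{enumerate}
The parameter is trivial if $a_k=0$ for all $k\geq2$.
\end{Def}

The model is due to Ryan \cite{Ryan} and Zakharevich \cite{Zak}. Male \cite[Theorem 2.1]{Male} proved that a family $\bX_N$ of independent heavy Wigner matrices and an independent family $\bY_N$ converge jointly in $^*$-distribution under three assumptions on $\bY_N$, recalled in Section \ref{sec:State}. They concern the traces of graphs labelled by the matrices of $\bY_N$, that is, its {\bf distribution of traffics}. He also showed that the limit is not a function of the $^*$-distribution of $\bY_N$.

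The general theory of permutation invariant matrices is developed in \cite{MaleMem,Gab,CDM}. The asymptotic independence theorem of \cite{MaleMem} assumes convergence on all test graphs and a factorization property. Au, C\'ebron, Dahlqvist, Gabriel and Male \cite{ACDGM} proved asymptotic freeness over the diagonal, under a bound on the operator norms or under the growth assumption of \cite{Male}. Imbert \cite{Imb} obtained rates in that result under quantitative growth conditions. Large deviations for the traffic distribution of sparse matrices are established in \cite{BGM}. These works deduce joint distributions from information on traffics. We know of no result in the opposite direction.

This article determines what has to be assumed on $\bY_N$.
\begin{itemize}
\item {\bf The growth and concentration assumptions are not needed}, provided that convergence in mean is replaced by convergence of joint moments when there is no concentration. The proof refines the argument of \cite{Male}.
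\item {\bf The remaining condition is necessary.} The trace of every cyclic graph in $\bY_N$ can be recovered from traces of polynomials in $\bY_N$ and one heavy Wigner matrix with any non trivial parameter. This is our main result.
\item {\bf Moments are not needed either}, on $\bX_N$ or on $\bY_N$, if polynomials are replaced by bounded functions.
\end{itemize}
We also give a necessary and sufficient condition for asymptotic freeness.

\subsection{Examples of models}

{\bf Sparse and heavy tailed matrices.} The centered adjacency matrix of an Erd\H{o}s--R\'enyi graph with edge probability $\alpha/N$ is a heavy Wigner matrix with $a_k=\alpha$ for all $k$. L\'evy matrices \cite{BG,BCC}, whose entries are in the domain of attraction of a stable law of index smaller than $2$, become heavy Wigner matrices after truncation and centering. Section \ref{sec:StateLK} covers them without truncation, together with sparse graphs carrying arbitrary real i.i.d.\ weights.

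\medskip\noindent{\bf A matrix excluded by the growth assumption.} Let $Y_N$ be $d_N^{-1/2}$ times the adjacency matrix of an Erd\H{o}s--R\'enyi graph with edge probability $d_N/N$, where $d_N\to\infty$ and $d_N=N^{o(1)}$. The growth assumption of \cite{Male} requires $\E\frac1N\sum_{i,j}Y_N(i,j)$ to be bounded, whereas it is equivalent to $\sqrt{d_N}$. However, $Y_N-\E Y_N$ is a heavy Wigner matrix and all normalized Schatten norms of finite order of $\E Y_N$ tend to zero. By Lemmas \ref{Lem:Holder} and \ref{Lem:Single}, our results apply to $Y_N$.

\section{Statement of the main results}

\subsection{Heavy Wigner and arbitrary random matrices}\label{sec:State}

{\bf Notations:} A {\bf test graph} $T=(V,E)$ is a finite connected directed graph, possibly with loops and multiple edges, whose edges are labelled by variables or their adjoints. It is {\bf cyclic} if it has an Euler circuit, that is, a closed directed walk using each edge exactly once. Given a family $\bA_N$, let $A_e$ be the matrix corresponding to the label of $e$, and set
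\[
\tau_N[T(\bA_N)]=\frac1N\sum_{\phi:V\to\{1,\dots,N\}}\ \prod_{e=(v,w)\in E}A_e\big(\phi(v),\phi(w)\big).
\]
The injective trace $\tau_N^0$ is the same sum restricted to injective $\phi$. We omit $\bA_N$ when it is clear. If $T^\pi$ denotes the quotient of $T$ by a partition $\pi$ of $V$, then
\begin{equation}\label{eq:Mob}
\tau_N[T]=\sum_\pi\tau_N^0[T^\pi],\qquad
\tau_N^0[T]=\sum_\pi\tau_N[T^\pi]\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!.
\end{equation}
Quotients of cyclic graphs are cyclic, and the trace of a word is the trace of a directed cycle. We also allow $^*$-polynomials as labels. By linearity and subdivision or contraction of edges, this only produces linear combinations of ordinary test graphs, and it preserves cyclicity.

An edge is a {\bf bridge} if its removal disconnects the underlying undirected multigraph. Contracting all other edges gives a tree. We let $\mathfrak r(T)$ be its number of leaves, with $\mathfrak r(T)=2$ if there is no bridge. The assumptions of \cite{Male} on a family of matrices are as follows.

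\medskip\noindent{\bf Assumption 1:} $\E\tau_N[T]$ converges for every cyclic $T$.

\noindent{\bf Assumption 2:} $\E\prod_i\tau_N[T_i]-\prod_i\E\tau_N[T_i]\to0$ for all cyclic $T_1,\dots,T_n$.

\noindent{\bf Assumption 3:} $\E\prod_i\tau_N[T_i]=O\big(\prod_iN^{\mathfrak r(T_i)/2-1}\big)$ for all test graphs $T_1,\dots,T_n$.

\medskip\noindent We use two other conditions on a family $\bA_N$.

\medskip\noindent{\bf Condition (T):} $\E\prod_i\tau_N[T_i(\bA_N)]$ converges for all $n$ and all cyclic $T_1,\dots,T_n$.

\noindent{\bf Condition (M):} $\E\prod_i\tr P_i(\bA_N)$ converges for all $n$ and all $^*$-polynomials $P_1,\dots,P_n$.

\medskip\noindent Condition (T) implies (M), which implies convergence in $^*$-distribution. Under Assumption 2, which always holds for deterministic matrices, (T) is equivalent to Assumption 1.

\begin{Def}[Free products and fat trees, \cite{Male}]
Suppose that the variables are divided into families, called colors. The colored components of $T$ are its maximal connected subgraphs having at least one edge and a single color. A vertex is shared if it lies in several of them. The bipartite graph $G_{red}(T)$ joins each colored component to the shared vertices it contains. We say that $T$ is a free product if $G_{red}(T)$ is a tree.

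A test graph $S$ is a fat tree if it becomes a tree when orientations and multiplicities are forgotten. If $S$ is also cyclic, each edge $e$ of that tree is used $k(e)$ times in each direction. Given a parameter $(a_k)$, we then set $\omega(S)=\prod_ea_{k(e)}$. For the other cyclic graphs we set $\omega(S)=0$.
\end{Def}

\begin{Th}[The criterion for heavy Wigner matrices]\label{Th:Main}
Let $\bX_N=(X_1,\dots,X_p)$ be independent heavy Wigner matrices and let $\bY_N$ be a family of random matrices independent of $\bX_N$.
\begin{enumerate}
\item If $\bY_N$ satisfies {\rm(T)}, then so does $(\bX_N,\bY_N)$, which therefore converges in $^*$-distribution. Give each $X_j$ its own color and $\bY_N$ one more color. For cyclic $T$, the limit of $\E\tau_N^0[T]$ is zero unless $T$ is a free product, in which case it equals
\[
\prod_S\omega(S)\times\lim_{N\to\infty}\E\prod_{S'}\tau_N^0[S'(\bY_N)].
\]
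Here $S$ runs over the components colored by some $X_j$, weighted with the parameter of $X_j$, and $S'$ over those colored by $\bY_N$.
\item Suppose that $X_1$ has a non trivial parameter. Then $(\bX_N,\bY_N)$ satisfies {\rm(M)} {\bf if and only if} $\bY_N$ satisfies {\rm(T)}. The limits in the two conditions determine each other.
\item Suppose that $X_1$ has a non trivial parameter, and that one of the following holds:
\begin{enumerate}
\item $\bY_N$ satisfies Assumption 2, for instance it is deterministic;
\item $p\geq3$ and the parameters of $X_2$ and $X_3$ are not identically zero.
\end{enumerate}
Then $(\bX_N,\bY_N)$ converges in $^*$-distribution {\bf if and only if} $\bY_N$ satisfies {\rm(T)}.
\item If all parameters are trivial, $(\bX_N,\bY_N)$ satisfies {\rm(M)} if and only if $\bY_N$ does.
\end{enumerate}
\end{Th}

By items 1 and 3(b), Condition (T) describes exactly the families $\bY_N$ for which the convergence in \cite[Theorem 2.1]{Male} holds for every $\bX_N$. Item 4 is a variant of the classical theorem, included for contrast. One case is left open: if neither (a) nor (b) holds, we do not know whether (M) can be weakened in item 2 to convergence in $^*$-distribution.

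\subsection{Independent permutation invariant random matrices}

Set $|A|_q=(\tr(A^*A)^{q/2})^{1/q}$ and $\|A\|_q=(\E|A|_q^q)^{1/q}$, and write $\|A\|$ for the operator norm. A family has {\bf bounded moments} if $\sup_N\|A\|_q<\infty$ for each of its matrices and each finite $q$. This follows from convergence in $^*$-distribution, and passes to polynomials by H\"older's inequality. For complex random variables, we write $u_N\simeq v_N$ if $u_N-v_N\to0$ in $L^q$ for every finite $q$.

A family is {\bf permutation invariant} if its law is unchanged under simultaneous conjugation by any permutation matrix.

\begin{Th}[Asymptotic traffic-freeness under a moment bound]\label{Th:Free}
Let $\bA_N^{(1)},\dots,\bA_N^{(p)}$ be independent families with bounded moments, all permutation invariant except possibly one. For every cyclic $T$,
\begin{equation}\label{eq:Equiv}
\tau_N^0[T]\simeq\mathbf 1_{\{T\text{ is a free product}\}}\prod_S\tau_N^0[S],
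\end{equation}
where $S$ runs over the colored components, which are cyclic when $T$ is a free product. In particular, if each family satisfies {\rm(T)}, so does their union.
\end{Th}

Let $\bZ_N$ be a permutation invariant family satisfying Assumptions 1 and 2. For $^*$-polynomials $f_1,\dots,f_k$, set
\[
\Phi^{(k)}(f_1,\dots,f_k)=\lim_{N\to\infty}\E\prod_{i=1}^kf_i(\bZ_N)(1,1).
\]
This is the limiting trace of the graph with one vertex and $k$ loops, and $\Phi^{(1)}=\Phi$. The converse rests on the following property. It says that the diagonal of some nonnegative polynomials is far from uniform.

\medskip\noindent{\bf Condition (L):} The ratio $\Phi^{(2)}(h,h)/\Phi(h)^2$ is unbounded over the polynomials $h=P^*P$ with $\Phi(h)>0$.

\begin{Th}[Recovering the distribution of traffics]\label{Th:Inv}
Let $\bZ_N$ be permutation invariant and satisfy Assumptions 1 and 2 and Condition {\rm(L)}. For every cyclic $T$ there are $^*$-polynomials $Q_1,\dots,Q_s$ and a commutative polynomial $F$, depending only on $T$ and on the limit of $\bZ_N$, such that
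\begin{equation}\label{eq:Inv}
\tau_N[T(\bY_N)]\simeq F\big(\tr Q_1(\bZ_N,\bY_N),\dots,\tr Q_s(\bZ_N,\bY_N)\big)
\end{equation}
for every family $\bY_N$ that has bounded moments and is independent of $\bZ_N$.

Consequently, for any $\bY_N$ independent of $\bZ_N$, the pair $(\bZ_N,\bY_N)$ satisfies {\rm(M)} if and only if $\bY_N$ satisfies {\rm(T)}. If $\bY_N$ satisfies Assumption 2, these are also equivalent to the convergence of $(\bZ_N,\bY_N)$ in $^*$-distribution.
\end{Th}

\subsection{Matrices without moments}\label{sec:StateLK}

The next class is a variant of the one studied by Jung \cite{Jung}, whose terminology we borrow.

\begin{Def}[L\'evy--Khintchine matrices]
A Hermitian random matrix $X_N$ with independent entries on and below the diagonal is a L\'evy--Khintchine matrix if:
\begin{enumerate}
\item its diagonal entries have a common law and tend to zero in probability;
\item its entries below the diagonal are distributed as a variable $x_N$ whose law is invariant under complex conjugation, and $\sqrt N\,\E[x_N\mathbf 1_{|x_N|\leq1}]\to0$;
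\item $\sum_{i=2}^N|X_N(i,1)|^2$ converges in law to a finite random variable $D$.
\end{enumerate}
It is non trivial if $D$ is not constant.
\end{Def}

For a family $\bA_N$ of Hermitian matrices, let $\widehat\bA_N$ be the family of all $f(A)$, where $A$ is in $\bA_N$ and $f$ is in the space $C_0$ of continuous functions on $\mathbb R$ vanishing at infinity.

\begin{Th}[The criterion without moments]\label{Th:LK}
Let $\bX_N$ be a finite family of independent L\'evy--Khintchine matrices. Let $\bY_N$ be any family of Hermitian random matrices independent of $\bX_N$.
\begin{enumerate}
\item If $\widehat\bY_N$ satisfies {\rm(T)}, then so does $(\widehat\bX_N,\widehat\bY_N)$.
\item Suppose that some matrix of $\bX_N$ is non trivial. Then $(\widehat\bX_N,\widehat\bY_N)$ satisfies {\rm(M)} {\bf if and only if} $\widehat\bY_N$ satisfies {\rm(T)}, and the limits determine each other. If $\widehat\bY_N$ satisfies Assumption 2, these conditions are also equivalent to the convergence of $(\widehat\bX_N,\widehat\bY_N)$ in $^*$-distribution.
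\item Suppose that $\widehat\bY_N$ satisfies {\rm(T)} and that the mean spectral distribution of each matrix of $\bY_N$ is tight. Then the empirical spectral distribution of every self-adjoint polynomial in $(\bX_N,\bY_N)$ converges in law for the weak topology. The limit is deterministic if $\widehat\bY_N$ satisfies Assumption 2.
\end{enumerate}
\end{Th}

A result like item 3 is proved in \cite[Section 3.3]{Male} for L\'evy matrices, with $\bY_N$ satisfying Assumptions 1 to 3.

\subsection{Applications}

\subsubsection{Local weak convergence}

\begin{Cor}[Bounded degree graphs]
Let $Y_N$ be the adjacency matrix of a deterministic simple graph $G_N$ on $N$ vertices, with uniformly bounded degrees. Let $X_N$ be a heavy Wigner matrix with non trivial parameter. Then $(X_N,Y_N)$ converges in $^*$-distribution if and only if $G_N$ converges in the local weak sense.
\end{Cor}

\begin{proof}
The number $N\tau_N[T(Y_N)]$ counts the homomorphisms from the graph underlying $T$ to $G_N$. Every connected simple graph underlies a cyclic $T$: replace each edge by two opposite edges. Convergence of these counts divided by $N$ is equivalent to local weak convergence \cite{Lov}. Apply Theorem \ref{Th:Main}, item 3(a).
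\end{proof}

\subsubsection{A characterization of asymptotic $^*$-freeness}

Consider a family $\bA_N$ such that $\tr P(\bA_N)\to\Phi(P)$ in $L^2$ for every $P$. Its {\bf centered polynomials} are the matrices $A=P(\bA_N)-\Phi(P)I$. We say that it has {\bf scalar diagonals}, respectively that it is {\bf flat}, if all of them satisfy
\[
\E\,\frac1N\sum_i|A(i,i)|^2\to0,\qquad\text{respectively}\qquad\E\,\frac1N\sum_{i,j}|A(i,j)|^4\to0.
\]
A flat family has scalar diagonals.

\begin{Th}[When traffic-freeness gives $^*$-freeness]\label{Th:Flat}
Let $\bZ_N$ be permutation invariant and satisfy Assumptions 1 and 2. Let $\bY_N$ be independent of $\bZ_N$, with $\tr P(\bY_N)$ converging in $L^2$ to a constant for every $P$. The two families are asymptotically $^*$-free {\bf if and only if} one of them is flat or both have scalar diagonals.

In particular, a heavy Wigner matrix with non trivial parameter is asymptotically $^*$-free from $\bY_N$ if and only if $\bY_N$ is flat.
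\end{Th}

Parts of this statement are known under traffic convergence. Male \cite{MaleMem} showed that freeness fails if neither family has scalar diagonals. He also showed that it holds if both do, or if one has the traffic distribution of a unitarily invariant family. That entrywise delocalization leads to this traffic distribution is an idea found in \cite{WZF,GJKP}. What we add is the exact condition. For instance, the permutation matrix of an $N$-cycle has scalar diagonals but is not flat.

\section{The convergence: proof of Theorem \ref{Th:Free}}

\subsection{Traces of cyclic graphs}

\begin{Lem}[H\"older's inequality for cyclic graphs]\label{Lem:Holder}
Let $T$ be cyclic, and let $A_1,\dots,A_n$ be the matrices met along an Euler circuit. There are random diagonal matrices $\Lambda_l$ with diagonal entries $\pm1$, whose joint law depends only on the circuit and on $N$, such that
\begin{equation}\label{eq:Signs}
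\tau_N[T]=\E_\Lambda\tr[\Lambda_1A_1\cdots\Lambda_nA_n].
\end{equation}
Hence $|\tau_N[T]|\leq\prod_l|A_l|_n$ and $\|\tau_N[T]\|_{L^q}\leq\prod_l\|A_l\|_{nq}$.
\end{Lem}

\begin{proof}
Let $v_1,\dots,v_n$ be the successive vertices of the circuit. With $i_{n+1}=i_1$,
\[
\tau_N[T]=\frac1N\sum_{i_1,\dots,i_n}\ \prod_lA_l(i_l,i_{l+1})\prod_{l<l',\ v_l=v_{l'}}\mathbf 1_{i_l=i_{l'}}.
\]
For each pair $(l,l')$, take a new vector $\eps$ of $N$ independent uniform signs and write $\mathbf 1_{i=i'}=\E[\eps_i\eps_{i'}]$. This gives \eqref{eq:Signs}. The bounds follow from H\"older's inequality.
\end{proof}

For families with bounded moments, the traces of cyclic graphs are thus bounded in every $L^q$. For such variables, convergence to zero in $L^1$ implies $\simeq0$, and $\simeq$ is compatible with sums and products. The complex conjugate of $\tau_N[T]$ is the trace of a cyclic graph, obtained by reversing the edges and taking adjoints. So, with bounded moments, Assumption 2 means that $\tau_N[T]\simeq\E\tau_N[T]$ for every cyclic $T$.

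For a labelled graph $H$, connected or not, let $\Sigma(H)$ and $\Sigma^0(H)$ be the sums defining $\tau_N$ and $\tau_N^0$, without the factor $1/N$. They satisfy \eqref{eq:Mob}, and $\Sigma$ is multiplicative over connected components. We use the following bound.

\begin{Th}[Mingo and Speicher, \cite{MS}]\label{Th:MS}
For connected $H$, one has $|\Sigma(H)|\leq N^{\mathfrak r(H)/2}\prod_e\|A_e\|$.
\end{Th}

\subsection{Proof of Theorem \ref{Th:Free}}

Conjugate each family by its own independent uniform permutation matrix $U_j$. This does not change the joint law of the traces of graphs, since these are invariant under a common conjugation and only one family may fail to be invariant. The right hand side $\Theta$ of \eqref{eq:Equiv} does not depend on the $U_j$.

Let $T$ have $n\geq1$ edges. Condition on the original matrices, and let $M$ be the maximum of $1$ and the operator norms of those appearing in $T$. We show that, for $N$ large,
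\begin{equation}\label{eq:TwoBounds}
\mathrm{Var}_U\,\tau_N^0[T]\leq CM^{2n}/N,\qquad\big|\E_U\tau_N^0[T]-\Theta\big|\leq CM^n/N,
\end{equation}
with $C$ depending only on $T$. This suffices. Indeed $\E\|A\|^{2n}\leq(N\|A\|_{4n}^{4n})^{1/2}=O(\sqrt N)$, so $\tau_N^0[T]-\Theta\to0$ in $L^2$. The last assertion of the theorem then follows from \eqref{eq:Mob} and independence.

\medskip\noindent{\it Step 1: The variance.} Composing one $U_j$ with a transposition changes each matrix by a matrix of rank at most $2$ and norm at most $2M$. By \eqref{eq:Signs} and \eqref{eq:Mob}, it changes $\tau_N^0[T]$ by $O(M^n/N)$. Reveal the values of the permutations one at a time, as in Maurey's argument \cite{Mau}. The resulting martingale has $O(N)$ increments, each $O(M^n/N)$. This proves the first bound.

\medskip\noindent{\it Step 2: The mean.} This computation follows \cite[Section 3.2]{Male}. Let $T_j$ be the subgraph formed by the edges of color $j$, with vertex set $V_j$ and $K_j$ components. Let $K=\sum_jK_j$, and let $\rho$ be the number of edges of $G_{red}(T)$ minus its number of nodes plus one. Counting shared vertices with and without multiplicity gives $|V|-1-\sum_j|V_j|=-\rho-K$. Writing $(N)_k=N(N-1)\cdots(N-k+1)$, we get
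\begin{equation}\label{eq:Mean}
\E_U\tau_N^0[T]=\frac{(N)_{|V|}}N\prod_j\frac{\Sigma^0(T_j)}{(N)_{|V_j|}}=\big(1+O(N^{-1})\big)N^{-\rho-K}\prod_j\Sigma^0(T_j).
\end{equation}

\medskip\noindent{\it Step 3: The case $\rho=0$.} Recall that a connected directed graph is cyclic if and only if each vertex has equal in- and out-degrees. Let $v$ be a shared vertex of a colored component $S$. Cutting the edge $\{S,v\}$ of the tree $G_{red}(T)$ splits $T$ into two subgraphs meeting only at $v$. The one containing $S$ is balanced at its other vertices, hence at $v$, and its edges at $v$ are those of $S$. So $S$ is cyclic.

Expand $\Sigma^0(T_j)$ by \eqref{eq:Mob}. The partitions that do not join different components sum to $\prod_{S\subset T_j}\Sigma^0(S)$. Each other partition gives a graph with at most $K_j-1$ components, all cyclic. By Lemma \ref{Lem:Holder} it contributes $O(M^{n_j}N^{K_j-1})$, where $n_j$ is the number of edges of $T_j$. With \eqref{eq:Mean}, this proves the second bound in \eqref{eq:TwoBounds}.

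\medskip\noindent{\it Step 4: The case $\rho\geq1$.} Let $G'$ be obtained from $G_{red}(T)$ by deleting leaves until none remains. Mark a vertex $v$ of a colored component $S$ if $\{S,v\}$ is an edge of $G'$. Let $b(S)$ be the number of marked vertices of $S$. The degrees in $G'$ are at least $2$ and $\sum(\deg-2)=2(\rho-1)$ over its nodes. Hence
\begin{equation}\label{eq:Core}
\sum_S\max(2,b(S))\leq2K+2(\rho-1).
\end{equation}

Every bridge $e$ of $S$ has a marked vertex on each side. Indeed $T$ has no bridge, so some undirected path of $T$ avoiding $e$ joins the two sides of $e$ in $S$. A shortest such path uses no edge of $S$. Its ends $u\neq v$ are then shared vertices, connected in $G_{red}(T)$ without passing through $S$. So $\{S,u\}$ and $\{S,v\}$ lie on a cycle, and both vertices are marked.

Let $H$ be a component of a quotient of $T_j$, made of the images of $S_1,\dots,S_m$. A bridge of $H$ comes from a bridge of some $S_i$, so each of its sides contains the image of a marked vertex. The leaves counted by $\mathfrak r(H)$ are disjoint sides of bridges. Therefore $\mathfrak r(H)\leq\sum_i\max(2,b(S_i))$. Theorem \ref{Th:MS}, \eqref{eq:Mob} and \eqref{eq:Core} give $\prod_j|\Sigma^0(T_j)|\leq CM^nN^{K+\rho-1}$. By \eqref{eq:Mean}, $\E_U\tau_N^0[T]=O(M^n/N)$, while $\Theta=0$. \qed

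\subsection{A single heavy Wigner matrix}

A heavy Wigner matrix is permutation invariant. The next lemma is \cite[Proposition 2.4 and Section 3.2.3]{Male}; we recall its proof.

\begin{Lem}[The limit of a heavy Wigner matrix]\label{Lem:Single}
A heavy Wigner matrix has bounded moments, and $\tau_N^0[T(X_N)]\simeq\omega(T)$ for every cyclic $T$.
\end{Lem}

\begin{proof}
Let $H$ be connected, with $v$ vertices and with $e$ edges once orientations and multiplicities are forgotten. Each injection contributes $O(N^{-e})$ to $\E\Sigma^0(H)$: an entry appearing once has mean zero, and all higher absolute moments are $O(1/N)$. Hence $\E\Sigma^0(H)=O(N^{v-e})$. This is $O(N)$, and $O(1)$ unless $H$ is a fat tree. For a cyclic fat tree the edge $e$ contributes $(a_{k(e)}+o(1))/N$. So $\E\tau_N^0[T]\to\omega(T)$, and the moments are bounded.

In the variance of $\Sigma^0(T)$, two injections with disjoint images give independent terms. The other pairs correspond to connected graphs and contribute $O(N)$. So $\mathrm{Var}\,\tau_N^0[T]=O(1/N)$.
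\end{proof}

\section{The converse: proof of Theorems \ref{Th:Inv} and \ref{Th:Main}}

\subsection{Linear independence of the diagonal moments}

Let $\bZ_N$ be as in Theorem \ref{Th:Inv}. For a partition $\pi$ of $\{1,\dots,n\}$, define the $n$-linear form
\[
m_\pi(f_1,\dots,f_n)=\prod_{B\in\pi}\Phi^{(|B|)}\big((f_i)_{i\in B}\big).
\]

\begin{Lem}[Linear independence]\label{Lem:Indep}
For each $n$, the forms $m_\pi$ are linearly independent.
\end{Lem}

\begin{proof}
By (L), choose a sequence of polynomials $h=P^*P$ along which $s_1/s_2^{1/2}\to0$, where $s_k=\Phi^{(k)}(h,\dots,h)>0$. The $s_k$ are the limiting moments of the nonnegative variable $w=h(\bZ_N)(1,1)$. So $s_1/s_k^{1/k}\to0$ for each $k\geq2$.

Fix $1\leq j<k$ and polynomials $g_1,\dots,g_r$, and put $R=\prod_ig_i(\bZ_N)(1,1)$. By permutation invariance, $R$ is bounded in every $L^q$. Take $\alpha=1/(2k)$, $\beta=(j-\alpha)/k$ and $\gamma=1-\alpha-\beta>0$. H\"older's inequality gives
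\[
\E[w^j|R|]\leq(\E w)^\alpha(\E w^k)^\beta(\E|R|^{1/\gamma})^\gamma.
\]
Let $N\to\infty$. Along the chosen sequence of $h$, we obtain
\begin{equation}\label{eq:Split}
\big|\Phi^{(j+r)}(\underbrace{h,\dots,h}_{j},g_1,\dots,g_r)\big|\leq C\,s_k^{j/k}\big(s_1/s_k^{1/k}\big)^\alpha=o\big(s_k^{j/k}\big).
\end{equation}

We argue by induction on $n$, the case $n=0$ being trivial. Suppose that $\sum_\pi c_\pi m_\pi=0$ with coefficients not all zero. Let $B$ be a block of largest size $k$ among all partitions with $c_\pi\neq0$. Set $f_i=h$ for $i\in B$, and keep the other $f_i$ fixed and arbitrary. If $c_\pi\neq0$ and $B\notin\pi$, then $\pi$ splits $B$ into at least two pieces. In that case $m_\pi=o(s_k)$ by \eqref{eq:Split}. Dividing the relation by $s_k$ and passing to the limit gives
\[
\sum_{\pi\ni B}c_\pi\,m_{\pi\setminus\{B\}}\big((f_i)_{i\notin B}\big)=0.
\]
This is a non trivial relation in $n-k$ variables, a contradiction.
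\end{proof}

\subsection{Proof of Theorem \ref{Th:Inv}}

We prove \eqref{eq:Inv} by induction on the number $n$ of edges of $T$. There is nothing to prove for $n=0$. Let $y_1,\dots,y_n$ be the labels along an Euler circuit. Let $C$ be the directed cycle on $\{1,\dots,n\}$ whose edge $(i,i+1)$ has label $y_i$. Then $T=C^{\pi_0}$ for some partition $\pi_0$.

For $^*$-polynomials $f_1,\dots,f_n$ in $\bZ_N$, the quantity $\tr[f_1y_1\cdots f_ny_n]$ is the trace of a cycle with $2n$ edges of alternating colors. Expand it by \eqref{eq:Mob} and apply Theorem \ref{Th:Free}, regarding the $f_i(\bZ_N)$ as matrices of the first family. All vertices of all quotients are shared.

Consider a free product quotient with only one component colored by $\bY_N$. Each component of the other color has just one vertex, since otherwise $G_{red}$ would contain a cycle. So this quotient is some $C^\pi$, with a loop labelled $f_i$ at the image of $i$ for each $i$. Conversely, all these graphs are free products. In every other free product quotient, the components colored by $\bY_N$ are cyclic and have fewer than $n$ edges. Therefore
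\begin{equation}\label{eq:Lead}
\tr[f_1y_1\cdots f_ny_n]\simeq\sum_\pi m_\pi(f_1,\dots,f_n)\,\tau_N^0[C^\pi(\bY_N)]+R_{f_1,\dots,f_n},
\end{equation}
where $R_{f_1,\dots,f_n}$ is a polynomial in the traces of cyclic graphs in $\bY_N$ with fewer than $n$ edges. Its coefficients depend only on the $f_i$ and on the limit of $\bZ_N$.

By Lemma \ref{Lem:Indep}, the vectors $(m_\pi(f_1,\dots,f_n))_\pi$ span the space of all vectors indexed by partitions. Take a linear combination of them equal to $1$ on the partitions coarser than or equal to $\pi_0$, and to $0$ on the others. In the same combination of the relations \eqref{eq:Lead}, the sum over $\pi$ becomes $\tau_N[T(\bY_N)]$, by \eqref{eq:Mob}. The induction hypothesis handles the remainder. This proves \eqref{eq:Inv}.

If $(\bZ_N,\bY_N)$ satisfies (M), then $\bY_N$ has bounded moments, and \eqref{eq:Inv} gives (T) and determines the limits in (T). The reverse implication is Theorem \ref{Th:Free}.

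Finally, suppose that $\bY_N$ satisfies Assumption 2 and that the pair converges in $^*$-distribution. Again $\bY_N$ has bounded moments. By Theorem \ref{Th:Free}, each $\tr Q(\bZ_N,\bY_N)$ is equivalent under $\simeq$ to a deterministic sequence, hence to its own mean. This mean converges, so (M) holds. \qed

\subsection{Heavy Wigner matrices satisfy Condition (L)}

\begin{Prop}[Localization of high powers]\label{Prop:L}
Let $X_N$ be a heavy Wigner matrix with non trivial parameter. Set $u_m=\Phi(x^{2m})$ and $v_m=\Phi^{(2)}(x^{2m},x^2)$. Then $v_m/u_m\geq u_m^{1/m}/8$ for all $m\geq1$, and $X_N$ satisfies {\rm(L)}.
\end{Prop}

\begin{proof}
By the Cauchy--Schwarz inequality, $a_k^2\leq a_{k-1}a_{k+1}$ for $k\geq2$. So all $a_k$ are positive and $r_k=a_{k+1}/a_k$ is nondecreasing.

Let $\mathcal W_m$ be the set of closed walks $c=(c_0,\dots,c_{2m}=c_0)$ whose edges form a tree, up to renaming of the vertices. By Lemma \ref{Lem:Single}, $u_m=\sum_{c\in\mathcal W_m}\omega(c)$. To compute $v_m$, we attach at $c_0$ an excursion of length two. It either creates a new edge or reuses an edge at $c_0$. Hence
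\[
v_m=\sum_{c\in\mathcal W_m}\omega(c)\,d_c(c_0),\qquad\text{where}\quad d_c(v)=a_1+\sum_{e\ni v}r_{k(e)}.
\]
Shifting the origin of time preserves $\mathcal W_m$ and $\omega$. So we may replace $d_c(c_0)$ by its time average $\bar d_c=\frac1{2m}\sum_{t=0}^{2m-1}d_c(c_t)$.

We now grow a rooted tree by a random walk started at the root. At each step, with probability $1/2$, the walker moves toward the root, and is killed if already there. Otherwise it moves away from the root, choosing among the following options with probabilities proportional to their weights:
\begin{itemize}
\item a new child, with weight $a_1$;
\item an existing child edge, with weight $r_j$ if this edge has been descended $j$ times so far.
\end{itemize}
A walk $c\in\mathcal W_m$ has $m$ descents. The weights chosen on an edge $e$ multiply to $a_1r_1\cdots r_{k(e)-1}=a_{k(e)}$. The total weight available at time $t$ is at most $d_c(c_t)$, since $r_k$ is nondecreasing. By the arithmetic-geometric mean inequality, the first $2m$ steps produce $c$ with probability at least
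\[
4^{-m}\omega(c)\prod_{t\text{ descent}}d_c(c_t)^{-1}\geq8^{-m}\omega(c)\,\bar d_c^{\,-m}.
\]
These probabilities sum to at most one. Jensen's inequality for the probability $\omega(c)/u_m$ then gives $1\geq8^{-m}u_m(v_m/u_m)^{-m}$, which is the stated bound.

The walks on a star rooted at its center that visit each of $j$ leaves twice give $u_{2j}\geq(2j-1)!!\,a_2^j$. So $u_m^{1/m}$ is unbounded, and so is $v_m/u_m$. Since $v_m^2\leq\Phi^{(2)}(x^{2m},x^{2m})\,\Phi^{(2)}(x^2,x^2)$, Condition (L) holds with $h=x^{2m}$.
\end{proof}

\subsection{Proof of Theorem \ref{Th:Main}}

Item 1 follows from Theorem \ref{Th:Free} and Lemma \ref{Lem:Single}. Items 2 and 3(a) follow from item 1 and from Theorem \ref{Th:Inv} with $\bZ_N=X_1$, which applies by Proposition \ref{Prop:L}.

\medskip\noindent{\it Proof of 3(b).} Suppose that $(\bX_N,\bY_N)$ converges in $^*$-distribution. It is enough to show that $\mathbf B_N=(X_1,\bY_N)$ satisfies (M). Let $P_0,\dots,P_n$ be polynomials in $\mathbf B_N$, let $j_1,j_2,\dots$ be alternately $2$ and $3$, and set
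\[
W=P_0X_{j_1}P_1X_{j_2}\cdots X_{j_n}P_n\;X_{j_n}\cdots X_{j_2}X_{j_1}.
\]
Expand $\tr W$ by Theorem \ref{Th:Free}, with the three colors $X_2$, $X_3$ and $\mathbf B_N$. In a contributing quotient, the components of the first two colors are fat trees. Contracting the components of the third color gives a closed walk with $2n$ steps on a tree, each edge of which has one color. The first $n$ steps alternate in color, so they never backtrack. The last $n$ steps must then retrace them.

Only one quotient does this: a path of $n$ double edges, with a loop $P_i$ at its $i$-th vertex. Hence
\[
\tr W\simeq\kappa\prod_{i=0}^n\tr P_i,
\]
where $\kappa$ is a product of first terms of the parameters of $X_2$ and $X_3$. These terms are positive, because $a_k^2\leq a_{k-1}a_{k+1}$. As $\E\tr W$ converges, (M) follows.

\medskip\noindent{\it Proof of 4.} One implication is clear. Suppose that $\bY_N$ satisfies (M). By Theorem \ref{Th:Free} and Lemma \ref{Lem:Single}, $\tr P(\bX_N,\bY_N)\simeq F_N$, where $F_N$ is a function of $\bY_N$ that depends on $\bX_N$ only through its parameters. The same holds for independent GUE matrices $\mathbf G_N$ with these parameters. So $F_N\simeq\E[\tr P(\mathbf G_N,\bY_N)\,|\,\bY_N]$. By Wick's formula \cite[Lecture 22]{NS}, this is a fixed polynomial in $1/N$ and in normalized traces of words in $\bY_N$. Condition (M) for the pair follows. \qed

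\section{Matrices without moments: proof of Theorem \ref{Th:LK}}\label{sec:LK}

Let $X_N$ be a L\'evy--Khintchine matrix. The family $\widehat X_N$ is permutation invariant. We show that it satisfies Assumptions 1 and 2, and Condition (L) in the non trivial case.

\subsection{Convergence}

We use the classical limit theorem for triangular arrays of nonnegative variables \cite[Chapter 15]{Kal}. The law of $D$ is infinitely divisible, with a drift $\sigma^2\geq0$ and a L\'evy measure $\Pi$ on $(0,\infty)$. For $B\geq1$ with $\Pi(\{B^2\})=0$,
\[
N\Pb(|x_N|>B)\to\Pi\big((B^2,\infty)\big),\qquad
N\E\big[|x_N|^{2k}\mathbf 1_{|x_N|\leq B}\big]\to a_k^B:=\sigma^2\mathbf 1_{k=1}+\int_{(0,B^2]}t^k\,\mathrm d\Pi(t).
\]
If $D$ is not constant, then $\Pi\neq0$ and $D$ is unbounded.

\begin{Lem}[Convergence of bounded functions]\label{Lem:LKconv}
The family $\widehat X_N$ satisfies Assumptions 1 and 2. The mean spectral distribution of $X_N$ converges weakly to a probability measure $\mu$.
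\end{Lem}

\begin{proof}
We truncate, as in \cite{BG,BGCD}. The mean $m_N=\E[x_N\mathbf 1_{|x_N|\leq B}]$ is real and $o(N^{-1/2})$. Let $X^B$ have zero diagonal and off-diagonal entries $X_N(i,j)\mathbf 1_{|X_N(i,j)|\leq B}-m_N$. It is a heavy Wigner matrix with parameter $(a_k^B)$.

Write $X_N-X^B=L+L'$. Here $L$ collects the off-diagonal entries of modulus larger than $B$, the diagonal entries of modulus larger than $1$, and the constant matrix with entries $m_N$. The remainder $L'$ is diagonal. Then
\[
\limsup_N\E\rk(L)/N\leq\Pi\big((B^2,\infty)\big),\qquad\|L'\|_2\to0.
\]
This gives the tightness of the mean spectral distribution of $X_N$. It also gives
\[
\lim_{B\to\infty}\limsup_N\|f(X_N)-f(X^B)\|_q=0
\]
for $f(t)=(t-z)^{-1}$, $z\notin\mathbb R$, by the resolvent identity. By density, the same holds for all $f\in C_0$.

The set $\mathcal W_m$ has at most $4^mm^m$ elements: choose the descents, and one of at most $m$ options for each. Since $a_k^B\leq a_1^BB^{2k-2}$, the limiting moment of order $2m$ of $X^B$ is at most $(Cm)^m$. So the mean spectral distribution of $X^B$ converges weakly and in moments to a measure $\mu^B$ with exponential moments. Polynomials $P$ are dense in $L^q(\mu^B)$, and $\|f(X^B)-P(X^B)\|_q\to\|f-P\|_{L^q(\mu^B)}$.

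Thus finitely many matrices $f(X_N)$ can be approximated arbitrarily well, for $\limsup_N\|\cdot\|_q$, by polynomials in a single $X^B$. By multilinearity and Lemmas \ref{Lem:Holder} and \ref{Lem:Single}, the trace of any cyclic graph in $\widehat X_N$ converges in $L^2$ to a constant. With tightness, this proves both assertions.
\end{proof}

\subsection{Condition (L)}

\begin{Prop}[Localization without moments]\label{Prop:LKL}
If $X_N$ is non trivial, then $\widehat X_N$ satisfies {\rm(L)}.
\end{Prop}

\begin{proof}
Suppose not. Then there is $\kappa\geq1$ such that, for every nonnegative $f\in C_0$,
\begin{equation}\label{eq:NoL}
\lim_N\E\big[f(X_N)(1,1)^2\big]\leq\kappa^2\Big(\int f\,\mathrm d\mu\Big)^2.
\end{equation}
(If the integral is zero, so is the left hand side, since $f$ is bounded.) We deduce that $\mu$ has bounded support, and then that $D$ is bounded.

For $z=t+i\eta$ with $\eta>0$, set
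\[
g_N(z)=(X_N-z)^{-1}(1,1),\qquad\beta(z)=\lim_N\|g_N(z)\|_{L^2},\qquad\iota(z)=\lim_N\E\im g_N(z).
\]
The limits exist by Lemma \ref{Lem:LKconv}. The function $\beta$ is continuous, and $\beta(z)\geq\iota(z)=\int\eta|s-z|^{-2}\mathrm d\mu(s)>0$. Let $X'$ be $X_N$ without its first row and column. Let $\xi$ be the first column without its first entry, and $|\xi|$ its Euclidean norm. The Schur complement formula gives
\begin{equation}\label{eq:Schur}
\im g_N(z)=|g_N(z)|^2\Big(\eta+\big\langle\xi,\im(X'-z)^{-1}\xi\big\rangle\Big).
\end{equation}

\noindent{\it Step 1: Quadratic forms.} For bounded continuous $f\geq0$,
\begin{equation}\label{eq:Quad}
\E\big[\langle\xi,f(X')\xi\rangle\,\big|\,\xi\big]-|\xi|^2\int f\,\mathrm d\mu\to0\quad\text{in probability.}
\end{equation}
Indeed $X'$ is independent of $\xi$ and permutation invariant. So $\E f(X')=\alpha_NI+\alpha_N'J/(N-1)$, where $J$ has all entries one and $|\alpha_N'|\leq\sup f$. Taking the trace and using interlacing gives $\alpha_N\to\int f\,\mathrm d\mu$. It remains to see that $N^{-1/2}\sum_i\xi_i\to0$ in probability. The entries of modulus larger than one contribute at most $|\xi|^2$ to the sum, and this is tight. The sum of the others has mean $o(\sqrt N)$ and bounded variance.

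\medskip\noindent{\it Step 2: There is a constant $C$ such that, for all $z$,}
\begin{equation}\label{eq:Self}
\iota(z)\leq C\beta(z)^2\big(\eta+\iota(z)\big).
\end{equation}
Fix $z$. By \eqref{eq:NoL} and the Paley--Zygmund inequality, $\liminf_N\Pb(\im g_N\geq\iota/2)\geq1/(4\kappa^2)$. Choose $A$, independent of $z$, with $2/A+\Pb(D\geq A)<1/(4\kappa^2)$. Consider the three events
\[
\{|g_N|^2>A\beta^2\},\qquad\{|\xi|^2>A\},\qquad\big\{|\xi|^2\leq A,\ \langle\xi,\im(X'-z)^{-1}\xi\rangle>A^2\iota\big\}.
\]
By Markov's inequality and \eqref{eq:Quad}, the upper limits of their probabilities are at most $1/A$, $\Pb(D\geq A)$ and $1/A$. So for $N$ large there is an outcome outside all three with $\im g_N\geq\iota/2$. For this outcome \eqref{eq:Schur} gives $\iota/2\leq A\beta^2(\eta+A^2\iota)$. This proves \eqref{eq:Self} with $C=2A^3$.

\medskip\noindent{\it Step 3: The support of $\mu$ is bounded.} Choose $\eps>0$ with $C\eps^2\leq1/2$ and $4C\kappa\eps<1$. By \eqref{eq:Self},
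\begin{equation}\label{eq:Boot}
\beta(z)\leq\eps\quad\Longrightarrow\quad\iota(z)\leq2C\eps^2\eta.
\end{equation}
Since $|g_N'(z)|\leq\im g_N(z)/\eta$, Minkowski's inequality and \eqref{eq:NoL} give, for $0<\eta\leq1$,
\[
\beta(t+i\eta)\leq\beta(t+i)+\kappa\int_\eta^1\iota(t+is)\frac{\mathrm ds}s.
\]
By \eqref{eq:Schur}, $\beta(t+i)^2\leq\iota(t+i)$, which tends to zero as $|t|\to\infty$. So there is $R$ such that $\beta(t+i)\leq\eps/2$ for $|t|\geq R$. For such $t$, if $\beta(t+is)\leq\eps$ for all $s\in[\eta,1]$, then $\beta(t+i\eta)\leq\eps/2+2C\kappa\eps^2<\eps$. By continuity, $\beta(t+i\eta)\leq\eps$ for all $\eta\in(0,1]$. By \eqref{eq:Boot} and Stieltjes inversion, $\mu$ is supported in $[-R,R]$.

\medskip\noindent{\it Step 4: The variable $D$ is bounded.} Put $\theta=(1+R^2)^{-1}$ and $f(s)=\big(\theta-(1+s^2)^{-1}\big)_+$, so that $\int f\,\mathrm d\mu=0$. Both $f(X_N)(1,1)$ and, by \eqref{eq:Quad}, $\langle\xi,f(X')\xi\rangle$ tend to zero in probability. We have $\im g_N(i)\geq\theta-f(X_N)(1,1)$. From \eqref{eq:Schur} and $|g_N|\geq\im g_N$,
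\[
\theta|\xi|^2-\langle\xi,f(X')\xi\rangle\leq\big\langle\xi,(1+X'^2)^{-1}\xi\big\rangle\leq\frac1{\im g_N(i)}.
\]
Hence $D\leq\theta^{-2}$ almost surely. This contradicts non triviality.
\end{proof}

\subsection{Conclusion}

Item 1 of Theorem \ref{Th:LK} follows from Theorem \ref{Th:Free} and Lemma \ref{Lem:LKconv}. Item 2 follows from item 1, Theorem \ref{Th:Inv} and Proposition \ref{Prop:LKL}.

For item 3, choose a real $\varphi_R\in C_0$ equal to the identity on $[-R,R]$. Let $H=P(\bX_N,\bY_N)$, and let $H^R$ be obtained by applying $\varphi_R$ to each matrix before evaluating $P$. The norm of $H^R$ is bounded by a constant. By item 1, its empirical spectral distribution converges in law. Under Assumption 2 the limit is deterministic, by Theorem \ref{Th:Free}.

The L\'evy distance between the empirical spectral distributions of $H$ and $H^R$ is at most $\rk(H-H^R)/N$. By tightness, the mean of this quantity tends to zero as $R\to\infty$, uniformly in $N$. So the laws of the empirical spectral distributions of $H$ form a Cauchy sequence for the Prokhorov metric, and they converge. A limit of Dirac masses is a Dirac mass, which gives the last assertion. \qed

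\section{Asymptotic $^*$-freeness: proof of Theorem \ref{Th:Flat}}

Both families have bounded moments.

\begin{Lem}[Vanishing traces]\label{Lem:Vanish}
Let $S$ be a cyclic graph with at least one edge, labelled by centered polynomials in one of the families. Then $\tau_N^0[S]\simeq0$ in each of these cases:
\begin{enumerate}
\item $S$ is a single loop;
\item the family has scalar diagonals and $S$ has a loop;
\item the family is flat and $S$ has at most one vertex of in-degree one.
\end{enumerate}
\end{Lem}

\begin{proof}
The first case is the definition of centering. The other two conditions pass to quotients, so it is enough to treat $\tau_N[S]$. In the second case, replace the matrix on the loop by its diagonal part. This part tends to zero in $\|\cdot\|_2$ and has bounded moments, so it tends to zero in every $\|\cdot\|_q$. Lemma \ref{Lem:Holder} concludes.

In the third case we may assume that there is no loop. List the vertices $v_1,\dots,v_k$ of an Euler circuit, starting at the vertex of in-degree one if there is one. Each $v_l$ with $l\geq2$ is repeated in the list. Choose $a<b$ with $v_a=v_b$ and $b-a$ minimal; then $b\geq a+2$. The vertex $v_{a+1}$ appears at another position $c$, and $c\notin[a,b]$ by minimality. Cut the circuit at the positions $a,a+1,b,c$, which occur in this cyclic order. The proof of Lemma \ref{Lem:Holder}, with the constraints $i_a=i_b$ and $i_{a+1}=i_c$ kept explicit, gives
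\[
\tau_N[S]=\E_\Lambda\frac1N\sum_{i,j}M_1(i,j)M_2(j,i)M_3(i,j)M_4(j,i).
\]
Here $M_1=\Lambda_aA_a$, and the other $M_r$ are products of matrices $\Lambda_lA_l$. For any matrix $M$,
\[
\frac1N\sum_{i,j}|M(i,j)|^4\leq\frac1N\sum_i(MM^*)(i,i)^2\leq|M|_4^4.
\]
By H\"older's inequality, $\E|\tau_N[S]|\leq C\big(\E\frac1N\sum_{i,j}|A_a(i,j)|^4\big)^{1/4}$, which tends to zero.
\end{proof}

Let $A_1,\dots,A_n$ be centered polynomials in either family, and $B_1,\dots,B_n$ centered polynomials in the other. Expand $\tr[A_1B_1\cdots A_nB_n]$ by \eqref{eq:Mob} and Theorem \ref{Th:Free}. In each quotient, every vertex belongs to exactly one $A$-component and one $B$-component. Call a free product quotient {\bf admissible} if none of its colored components is a single loop. By Lemma \ref{Lem:Vanish}, only admissible quotients contribute.

\medskip\noindent{\bf Claim.} {\it An admissible quotient has a $B$-component with at most one vertex of in-degree one.}

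\smallskip\noindent Root the tree $G_{red}$ at a shared vertex, and take a $B$-component $S$ farthest from the root. Let $v$ be a vertex of $S$ other than its parent. The $A$-component at $v$ has no other vertex, since otherwise there would be a farther $B$-component. It therefore consists of loops. Their number is the in-degree of $v$ in $S$, because the colors alternate along the cycle. By admissibility this number is at least two, which proves the claim.

\medskip\noindent{\it Sufficiency.} If one family is flat, take it for the $B_i$. By the claim and Lemma \ref{Lem:Vanish}, every term vanishes. If both have scalar diagonals, a leaf of $G_{red}$ is a colored component with one vertex. It has a loop, and again every term vanishes. In both cases $\tr[A_1B_1\cdots A_nB_n]\simeq0$ for all $n\geq1$. Now write each factor of an arbitrary word as a scalar plus a centered polynomial. By traciality and induction on the length, its trace converges to the value prescribed by freeness.

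\medskip\noindent{\it Necessity.} By taking real and imaginary parts, it is enough to test both properties on Hermitian centered polynomials. For these, put
\[
\mathsf d_N(A)=\frac1N\sum_iA(i,i)^2,\qquad\mathsf o_N(A)=\frac1N\sum_{i\neq j}|A(i,j)|^4.
\]
A family with scalar diagonals is flat if and only if $\E\mathsf o_N(A)\to0$ for all such $A$, since the diagonal parts tend to zero in every $\|\cdot\|_q$.

For $n=2$, an admissible quotient has one component of each color, hence a single vertex. So
\begin{equation}\label{eq:Two}
\tr(AB)^2\simeq\mathsf d_N(A)\,\mathsf d_N(B).
\end{equation}
For $n=4$, suppose that the family of $B$ has scalar diagonals. In a contributing quotient, the component given by the claim has no loop. It has at most four edges and at most one vertex of in-degree one. It must therefore have two vertices, joined by two edges in each direction. This determines the quotient, and gives
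\begin{equation}\label{eq:Four}
\tr(AB)^4\simeq\mathsf d_N(A)^2\,\mathsf o_N(B).
\end{equation}

Suppose that the families are asymptotically $^*$-free. The means of the left hand sides of \eqref{eq:Two} and \eqref{eq:Four} tend to zero. For polynomials in $\bZ_N$, the variables $\mathsf d_N$ and $\mathsf o_N$ converge to constants. If $\bZ_N$ is flat there is nothing to prove, so two cases remain.
\begin{itemize}
\item If $\bZ_N$ does not have scalar diagonals, choose $A$ in $\bZ_N$ with $\lim\mathsf d_N(A)>0$. By \eqref{eq:Two}, $\bY_N$ has scalar diagonals. By \eqref{eq:Four}, it is flat.
\item If $\bZ_N$ has scalar diagonals and is not flat, choose $B$ in $\bZ_N$ with $\lim\mathsf o_N(B)>0$. By \eqref{eq:Four}, $\bY_N$ has scalar diagonals.
\end{itemize}

Finally, for a heavy Wigner matrix, Lemma \ref{Lem:Single} gives $\mathsf d_N(X_N^2-a_1I)\simeq a_2$. So it does not have scalar diagonals when its parameter is non trivial. This proves the last assertion. \qed

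\end{document}
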